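\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Completeness of the Mixed KdV--KP Solutions\\
of the Constrained KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constrained KP hierarchy has solitons in which a KdV-like part, independent
of the time $t_{K+1}$, is mixed with a KP-like part. We show that such a mixture
is the general form of a solution that is solitonic in this one time. For all
$K\ge1$ and any number of eigenfunctions, we consider the solutions of the single
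flow $t_{K+1}$ that are rational in $t_{K+1}$ and in finitely many exponentials
of it. Their dependence on $x$ is arbitrary meromorphic.

Suppose that such a solution has no fixed poles, and that the integral part of
its Lax operator vanishes in the past and is bounded in the future. We prove that
it is a Wronskian built on a static differential operator of order $K+1$. Every
such operator occurs, and it is unique once the Wronskian is reduced. We assume
no tau-function, no higher flows and no boundary condition in $x$. For the
Yajima--Oikawa equations the condition on the poles is automatic.
\end{abstract}

\section{Introduction. The cKP Flow and its Wronskian Solutions}

The Yajima--Oikawa and Mel'nikov equations, with their vector versions, are flows
of the constrained KP (cKP) hierarchy. Its Lax operator is a differential
operator of order $K+1$, corrected by $M$ pairs of eigenfunctions. Aratyn,
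Ferreira, Gomes and Zimerman \cite{AFGZ,AFGZ2} dressed the vacuum of this
hierarchy by vertex operators of affine $sl(M+K+1)$. For $K=M=1$ they displayed
solutions in which a KdV soliton, which does not feel the even times, interacts
with a KP soliton. They could not match these solutions with the
Darboux--B\"acklund (DB) Wronskians of \cite{ANP}.

Many constructions of solutions are available. Oevel and Strampp \cite{OS}
determined which Wronskians of free solutions obey the constraint. Willox and
Loris \cite{WL} derived Wronskian and Grammian solutions from the multi-component
KP hierarchy, and recent extensions are in \cite{recent}. Darboux transformations
of a Gelfand--Dickey operator by its generalized eigenvectors were studied in
\cite{Kas,BHY}. In the converse direction, Helminck and van de Leur \cite{HL}
characterized the cKP solutions among the KP solutions that come from the
Segal--Wilson Grassmannian. The classical completeness theorems \cite{Kr,Wi}
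concern solutions that are rational in $x$. For KP solutions elliptic in another
time, the equations of the poles were found in \cite{AKV}.

Here we prove a completeness theorem in the time direction, for one flow taken on
its own and for all $K\geq1$ and $M$. The solutions it classifies depend on $K$
arbitrary functions of $x$. The Wronskian formulas are of the known type. What is
new, as far as we know, is that they give all the solutions in question, with a
unique splitting into a KdV part and a KP part.

Put $k=K+1\ge2$, $y=t_k$ and $\pa=\pa_x$. The Lax operator is
\begin{equation}
L=B+L_-,\qquad B=\pa^k+u\,\pa^{k-2}+\cdots,\qquad
L_-=\sum_{i=1}^M\Phi_i\,\pa^{-1}\Psi_i ,
\end{equation}
where $B$ is a differential operator. The flow is
\begin{equation}\label{flow}
B_y=[B,L_-]_+ ,\qquad \pa_y\Phi_i=B(\Phi_i),\qquad \pa_y\Psi_i=-B^*(\Psi_i).
\end{equation}
It implies that $L$ commutes with $H=\pa_y-B$. We always take the $\Phi_i$
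linearly independent over $\CC$, and likewise the $\Psi_i$. This can be arranged
without changing $L$, and we then call $M$ the rank. Anything independent of $y$
is called static.

Let $\cK$ be the field of meromorphic functions of $x$ in a disc. For complex
$\omega_1,\dots,\omega_N$, linearly independent over $\mathbb Q$, put
\begin{equation}
R=\cK[\,y,\,e^{\pm\omega_1y},\dots,e^{\pm\omega_Ny}\,].
\end{equation}
This is a unique factorization domain, and we denote its field of fractions by
$F$. A solution is said to be over $F$ if the $\Phi_i$, the $\Psi_i$ and the
coefficients of $B$ lie in $F$. We impose two conditions.

\medskip\noindent
(a) \underline{No fixed poles.} No irreducible factor of the denominators of the
coefficients of $B$, written in lowest terms, is independent of $x$.

\smallskip\noindent
(b) \underline{Zero background.} Along some line through the origin of the
complex $y$-plane, and for all $x$ in some segment, each coefficient of $L_-$
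tends to zero at one end and stays bounded at the other.

\medskip
To describe the answer, let $B_0=\pa^k+u_0\pa^{k-2}+\cdots$ be any static operator
with coefficients holomorphic in a disc. Let $E$ be the space of functions of $x$
that are killed by some non-zero polynomial in $B_0$. For a subspace $V\subset E$
with finite basis $v_1,\dots,v_n$ define
\begin{equation}\label{LV}
f_a=e^{yB_0}v_a,\qquad
S(g)=\frac{\Wr(f_1,\dots,f_n,g)}{\Wr(f_1,\dots,f_n)},\qquad
L(B_0,V)=S B_0S^{-1},
\end{equation}
where $\Wr$ is the Wronskian in $x$. Each $f_a$ is an exponential polynomial in
$y$. We call the pair $(B_0,V)$ reduced if $V$ contains no eigenvector of $B_0$.
In the conclusions below the disc may be shrunk and the set of frequencies
enlarged.

\begin{theorem}
Let $K\geq1$.
\begin{enumerate}
\item[1)] Every solution of \eqref{flow} over $F$ that satisfies {\rm(a)} and
{\rm(b)} has the form $L(B_0,V)$. For $K=1$ condition {\rm(a)} holds automatically.
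\item[2)] Every $L(B_0,V)$ is a solution satisfying {\rm(a)} and {\rm(b)}. Its
rank is $M=\dim\,(V+B_0V)/V$.
\item[3)] Each of these solutions comes from exactly one reduced pair.
\item[4)] If $B$ tends to a static operator $B_\infty$ at an end where $L_-$
vanishes, then $L=L(B_\infty,V')$ for some $V'$. In particular, if
$B_\infty=\pa^k$, the solution is a Wronskian of exponential polynomials in both
$x$ and $y$.
\end{enumerate}
\end{theorem}

The proof attaches to a solution a degree, which counts its poles. We show that
the degree is non-negative and that it is strictly concave along the DB chain
through the solution, so the chain must end. Similar degree arguments are used for
harmonic sequences \cite{Wo} and Laplace chains \cite{NV}. The study of exponents
at poles under Darboux transformations follows the spirit of \cite{DG}.

\section{The Darboux--B\"acklund Transformation and the Poles}

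We first collect the standard properties of DB transformations \cite{ANP}. An
eigenfunction of $B$ is a solution of $H\varphi=0$. We keep the word eigenvector
for solutions of $B_0v=\lambda v$.

Eigenfunctions $\varphi_1,\dots,\varphi_n\in F$ that are independent over $\CC$
have a non-zero Wronskian $W$. Otherwise there is a shortest relation
$\sum c_a(y)\varphi_a=0$ with one coefficient equal to $1$. Applying $H$ gives the
shorter relation $\sum c_a'\varphi_a=0$, so all $c_a$ are constant.

Let $T$ be the monic operator of order $n$ that kills the $\varphi_a$. It
factorizes as
\begin{equation}\label{fact}
T=T_n\cdots T_1,\quad T_j=\pa-\frac{\pa_x\chi_j}{\chi_j},\quad
\chi_j=T_{j-1}\cdots T_1(\varphi_j),\quad W=\chi_1\cdots\chi_n .
\end{equation}
Its inverse is
\begin{equation}\label{inv}
T^{-1}=\sum_a\varphi_a\,\pa^{-1}\varphi_a^* ,\qquad
\varphi_a^*=(-1)^{n-a}\,
\frac{\Wr(\varphi_1,\dots,\widehat{\varphi_a},\dots,\varphi_n)}{W},
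\end{equation}
and the $\varphi_a^*$ form a basis of $\ker T^*$.

The operator $T_y+TB$ kills every $\varphi_a$, so it equals $\tilde BT$ for a
differential operator $\tilde B=\pa^k+\tilde u\,\pa^{k-2}+\cdots$. With
$\tilde H=\pa_y-\tilde B$, comparison of coefficients gives
\begin{equation}\label{DB}
TH=\tilde HT,\qquad \tilde u=u+k\,(\ln W)_{xx}.
\end{equation}
The negative part of $HT^{-1}=T^{-1}\tilde H$ reads
$\sum\varphi_a\pa^{-1}(\pa_y\varphi_a^*+\tilde B^*(\varphi_a^*))=0$. Hence the
$\varphi_a^*$ are adjoint eigenfunctions of $\tilde B$. The operator
$\tilde L=TLT^{-1}$ commutes with $\tilde H$, and
\begin{equation}\label{Lminus}
\tilde L_+=\tilde B,\qquad \tilde L_-=TL_-T^{-1}-T_yT^{-1}.
\end{equation}

The system \eqref{flow} has an adjoint symmetry. The operator $(-1)^kL^*$ solves
it with the roles of $\Phi_i$ and $\Psi_i$ exchanged and with $\pa_y$ replaced by
$(-1)^{k+1}\pa_y$. It has the same coefficient $u$. No argument below depends on
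this sign of $\pa_y$, so every statement has an adjoint version.

Now let $M\ge1$ and choose for the $\varphi_a$ all the $\Phi_i$. Then $TL$ is a
differential operator, and $TLH=\tilde HTL$. By \eqref{inv},
\begin{equation}\label{step}
\cD L\equiv TLT^{-1}=\tilde B+\sum_{i=1}^M (TL)(\Phi_i)\,\pa^{-1}\Phi_i^* .
\end{equation}
So $\cD L$ is again a solution over $F$, of rank at most $M$. This step exchanges
the two factors in Krichever's form $L=T^{-1}(TL)$ of the Lax operator
\cite{Kr2,HL}, and it involves no integration.

We write $\cD^\dagger$ for the adjoint step, built from the $\Psi_i$. The step
$\cD$ is always undone by the adjoint DB transformation built from the
$\Phi_i^*$. If $\cD$ preserves the rank, that transformation is $\cD^\dagger$, so
$\cD^\dagger\cD L=L$. The same holds with $\cD$ and $\cD^\dagger$ exchanged.

We turn to the poles. Normalize each irreducible $f\in R$ so that one of its
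coefficients is $1$. If $f$ divides $f_y$ or $f_x$, comparison of degrees shows
that the quotient lies in $\cK$. In the first case $f$ would be a unit, which is
excluded. In the second case $f_x=0$. So $f$ never divides $f_y$, and there are
two kinds of irreducible elements.

\medskip\noindent
1) \underline{Fixed poles}, for which $f_x=0$. For $a\in F$ we have
\begin{equation}\label{ords}
\ord_f a_x\ge\ord_f a,\qquad
\ord_f a_y=\ord_f a-1\quad\text{if }\ord_f a\neq0 .
\end{equation}

\begin{lemma}\label{fixed}
Let $f$ be fixed. If $B$ has no pole at $f$, then in any DB transformation over
$F$ we have $\ord_fW=0$, and $\tilde B$ has no pole at $f$. For $k=2$, no solution
over $F$ has a fixed pole in $B$.
\end{lemma}

\begin{proof}
By \eqref{ords}, the equation $\varphi_y=B\varphi$ forces $\ord_f\varphi=0$ for
every non-zero eigenfunction. The factor $T_1$ in \eqref{fact} has no pole at $f$,
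and hence neither has $(T_1BT_1^{-1})_+$. Since $\chi_2$ is an eigenfunction of
this operator, we can repeat the argument. This proves the first claim.

For $k=2$ the first equation in \eqref{flow} is $u_y=2\sum_i(\Phi_i\Psi_i)_x$. The
other two show that, up to terms without a pole at $f$,
\[
u=(\ord_f\Phi_i)\,f_y/f=-(\ord_f\Psi_i)\,f_y/f .
\]
So each $\Phi_i\Psi_i$ has order $0$, and $u_y$ has no pole. By \eqref{ords}, $u$
has none either.
\end{proof}

\noindent
2) \underline{Movable poles}, for which $f$ does not divide $f_x$. The
$f$-adic completion of $F$ contains an element $X$ of order one with $X_x=1$,
obtained by successive approximation from $f/f_x$. The completion is then
$\kappa((X))$, where $\kappa$ is the kernel of $\pa$ and $\pa=\pa/\pa X$. Indeed,
$a\mapsto\sum_j(-X)^j\pa^ja/j!$ lifts the residue field onto $\kappa$. The
derivation $\pa_y$ commutes with $\pa$, so it preserves $\kappa$ and
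$c=X_y\in\kappa$. Since $f$ does not divide $f_y$, we have $c\neq0$.

\begin{lemma}\label{movable}
For any solution over $F$ and any movable $f$,
\[
u=-k\,m_f\,X^{-2}+O(X^{-1}),
\]
where $m_f=m_f(L)$ is a non-negative rational number.
\end{lemma}

\begin{proof}
Let $s$ be an indeterminate, and let all operators act on $X^s\kappa(s)((X))$.
There $\pa$ is invertible, with $\pa^{-1}X^s=X^{s+1}/(s+1)$. By \eqref{flow}, $H$
commutes with $P=\pa_y+L_-$. Write the leading terms as
\[
B\,X^s=b(s)X^{s-d}+\cdots,\qquad P\,X^s=p(s)X^{s-e}+\cdots .
\]
Here $d\ge k$ and $b$ is a non-zero polynomial of degree at most $k$. As $d\ge2$,
the leading term of $H$ is that of $-B$.

All coefficients of $L_-X^s$ are rational functions of $s$ that vanish at
infinity, while $\pa_yX^s=cs\,X^{s-1}$. So either $e=1$ and $\deg p=1$, or $e>1$
and $\deg p<0$. The leading term of $[H,P]X^s=0$ is
\begin{equation}\label{bp}
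b(s-e)\,p(s)=p(s-d)\,b(s).
\end{equation}
Expansion at $s=\infty$ gives $e\deg b=d\deg p$. Therefore $\deg p\geq0$, so $e=1$
and $\deg b=d$. This forces $d=k$. It follows that $u$ has at most a double pole,
and that
\begin{equation}\label{ind}
b(s)=s(s-1)\cdots(s-k+1)-k\,m_f\,s(s-1)\cdots(s-k+3)+O(s^{k-3})
\end{equation}
with $m_f\in\kappa$. (For $k=2$ the second product is empty.)

Let $s_1,\dots,s_k$ be the roots of $b$ in an algebraic closure of $\kappa$. Record
the divisors of $b$ and $p$ as formal sums $\beta=\sum_jz^{s_j}$ and
$\pi=\sum_\sigma(\ord_\sigma p)\,z^\sigma$. Equation \eqref{bp} says
$(z-1)\beta=(z^k-1)\pi$, that is,
\[
\beta=(1+z+\cdots+z^{k-1})\,\pi .
\]
So the number of roots in each class modulo $\mathbb Z$ is a multiple of $k$, and
all the roots lie in one class. Setting $z^k=1$ shows that they are pairwise
incongruent modulo $k$. They are therefore distinct, and we can order them so that
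$s_j-s_i$ is an integer $\geq j-i$ for $i<j$.

By \eqref{ind} the roots have the same sum as $0,1,\dots,k-1$, and the sum of their
squares is larger by $2km_f$. Hence
\[
2k^2m_f=\sum_{i<j}\bigl[(s_j-s_i)^2-(j-i)^2\bigr]\ \geq\ 0. \qedhere
\]
\end{proof}

\section{The Degree and the Termination of the Chain}

We take the line in (b) to be the real axis, with $L_-\to0$ as $y\to-\infty$. For
another line, multiply $\omega$ in \eqref{degs} by the corresponding phase. Order
$\mathbb R^3$ lexicographically, and give the monomial $a(x)\,y^ne^{\omega y}$ the
three degrees
\begin{equation}\label{degs}
\deg_\pm=(-\re\omega,\;n,\;\pm\im\omega),\qquad \deg_0=(\re\omega,\;n,\;0).
\end{equation}
A degree of an element of $R$ is the maximum over its monomials. Each degree is
additive on products, so it extends to $F$. It is not increased by $\pa_x$ or
$\pa_y$.

We call $a\in F$ \emph{bounded} if all three degrees are $\le0$. We call it
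\emph{decaying} if in addition $\deg_+a<0$ and $\deg_-a<0$. The bounded elements
form a ring and the decaying ones an ideal in it. Both are stable under $\pa_x$.
Two further properties will be used:
\begin{equation}\label{two}
\chi_x/\chi\ \text{ is bounded for every }\chi\neq0,\qquad
a_y\ \text{ is decaying if $a$ is bounded}.
\end{equation}
The second holds because $\deg_\pm$ separate monomials. Thus $\deg_\pm a\le0$
implies $a=a_0(x)+a'$ with $\deg_\pm a'<0$.

Condition (b) implies that the coefficients of $L_-$ are decaying. To see this,
write a non-zero coefficient as $P/Q$ with $P,Q\in R$. Fix $x$ so that all
coefficients of $P$ and $Q$ are finite and non-zero. Let $(\rho,n)$ and
$(\rho',n')$ be the first two components of $\deg_0P$ and $\deg_0Q$. As
$y\to+\infty$ we have $Q=O(y^{n'}e^{\rho'y})$. On the other hand
$|P|\ge{\rm const}\cdot y^ne^{\rho y}$ along a sequence, because a non-zero
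trigonometric sum does not tend to zero. So boundedness of $P/Q$ gives
$\deg_0(P/Q)\le0$. At $y\to-\infty$ the same estimates give $\deg_\pm(P/Q)<0$.

Condition (b) is used only through this consequence. For $M=1$ it is enough, by
\eqref{two}, to test the single product $\Phi\Psi$.

The decay survives any DB transformation over $F$. Indeed, $T$ and $T^{-1}$ have
bounded coefficients by \eqref{fact} and \eqref{two}. So both terms of
$\tilde L_-$ in \eqref{Lminus} have decaying coefficients.

Now define, for non-zero $a\in F$,
\begin{equation}
\Delta(a)=\deg_+a+\deg_-a+2\deg_0a .
\end{equation}
This function is additive on products and vanishes on the units of $R$. It is
negative on decaying elements. For $a\in R$ each of its three components is
non-negative:
\begin{itemize}
\item the first is twice the spread of $\re\omega$ over the monomials of $a$;
\item the second is a sum of exponents of $y$;
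\item the third is the spread of $\im\omega$ over those monomials on which
$(-\re\omega,n)$ is maximal.
\end{itemize}
By Lemma \ref{movable}, the \emph{degree of the solution},
\begin{equation}
D(L)=\sum_{f\ \rm movable}m_f(L)\,\Delta(f),
\end{equation}
is a finite sum with three non-negative components.

\begin{proposition}
Let $L$ be a solution over $F$ of rank $M\geq1$ that satisfies {\rm(a)}, and let
$L_-$ have decaying coefficients. Then some power of $\cD$ or of $\cD^\dagger$
lowers the rank of $L$.
\end{proposition}

\begin{proof}
Suppose not. We then have a chain $L_n$, $n\in\mathbb Z$, of solutions of rank
$M$, with $L_0=L$, $\cD L_n=L_{n+1}$ and $\cD^\dagger L_n=L_{n-1}$. By Lemma
\ref{fixed} and the preceding remarks, every $L_n$ satisfies the hypotheses.

Let $\Phi_i,\Psi_i$ belong to $L_n$. At a movable $f$, formula \eqref{DB} gives
\[
m_f(L_{n+1})-m_f(L_n)=\ord_f\Wr(\Phi).
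\]
At a fixed $f$ we have $\ord_f\Wr(\Phi)=0$ by Lemma \ref{fixed}. Factorizing
$\Wr(\Phi)$ into irreducibles, we obtain
$D(L_{n+1})-D(L_n)=\Delta(\Wr(\Phi))$. The adjoint version is
$D(L_{n-1})-D(L_n)=\Delta(\Wr(\Psi))$. Adding the two, we get
\begin{equation}\label{conc}
D(L_{n+1})-2D(L_n)+D(L_{n-1})=\Delta(h),
\end{equation}
where
\[
h=\Wr(\Phi)\Wr(\Psi)
=\det\Bigl(\sum_i\pa_x^a\Phi_i\;\pa_x^b\Psi_i\Bigr)_{0\le a,b<M}\neq0 .
\]
Up to sign, the entries with $a=0$ are coefficients of $(L_n)_-$. By the Leibniz
rule the other entries are linear combinations of such coefficients and their
$x$-derivatives. So $h$ is decaying, and $\Delta(h)<0$.

A non-negative concave function on $\mathbb Z$ is constant. By \eqref{conc} the
first component of $D(L_n)$ is concave, hence constant. Then the second component
is concave, hence constant. The third is then strictly concave and non-negative,
which is impossible.
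\end{proof}

\section{The Background and the Tau-function}

We now prove the Theorem. Put $H_0=\pa_y-B_0$.

\medskip\noindent
1) \underline{The Wronskians are solutions.} The $f_a$ in \eqref{LV} are
independent eigenfunctions of $B_0$, so $S$ is a DB transformation. By
\eqref{inv} and \eqref{Lminus}, $L=L(B_0,V)$ commutes with $\pa_y-L_+$, and
\begin{equation}\label{Sy}
L_-=-S_yS^{-1}=\sum_{a=1}^nS(\pa_yf_a)\,\pa^{-1}f_a^* .
\end{equation}
Let $M=\dim(V+B_0V)/V$, and choose the basis so that $B_0v_a\in V$ for $a>M$. Only
$M$ terms survive, and they give
\begin{equation}\label{PhiPsi}
\Phi_a=\frac{\Wr(f_1,\dots,f_n,\pa_yf_a)}{W},\qquad \Psi_a=f_a^*,\qquad
u=u_0+k(\ln W)_{xx},
\end{equation}
where $W=\Wr(f_1,\dots,f_n)$ and $a\le M$. These are eigenfunctions and adjoint
eigenfunctions, so \eqref{flow} holds. The $\Phi_a$ are independent, because
$S(e^{yB_0}v)=0$ only for $v\in V$. The $\Psi_a$ are part of a basis of
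$\ker S^*$.

Condition (a) follows from Lemma \ref{fixed}. For (b), choose a line on which the
distinct exponents occurring in $W$ have distinct real parts. This excludes
finitely many lines. Each coefficient of $L_-$ has the form $P/W^j$ with $P\in R$,
and it is decaying by Section 3. The leading monomial of $W^j$ is the same for
$\deg_+$ and $\deg_-$. So the two inequalities $\deg_\pm P<\deg_\pm W^j$ cannot
both be decided by the third component. Hence $P/W^j\to0$ as $y\to-\infty$, for
$x$ outside a discrete set. The other end is treated in the same way. This proves
part 2).

\medskip\noindent
2) \underline{Completeness.} We need two lemmas. In both, $p$ and $p_1$ denote
monic polynomials with constant coefficients.

\begin{lemma}\label{factor}
Let $S$ be a monic differential operator over $F$ which is a right factor of some
$p(B_0)$. Suppose that $SH_0=(\pa_y-B)S$ for a differential operator $B$. Then $S$
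has the form \eqref{LV}.
\end{lemma}

\begin{proof}
Choose a time $y_1$ at which none of the denominators involved vanishes
identically in $x$. The kernel of $S(y_1)$ lies in $\ker p(B_0)\subset E$. For $v$
in this kernel, $\varphi=S(e^{(y-y_1)B_0}v)$ satisfies $\varphi_y=B\varphi$ and
vanishes at $y=y_1$. All its $y$-derivatives then vanish there, so $\varphi=0$.
Take $V=e^{-y_1B_0}\ker S(y_1)$.
\end{proof}

\begin{lemma}\label{closed}
The class of operators $L(B_0,V)$ is closed under the adjoint symmetry and under
DB transformations by eigenfunctions in $F$.
\end{lemma}

\begin{proof}
Let $L=L(B_0,V)$, and let $p(B_0)$ kill $V$. Then $p(B_0)=S'S$ for a differential
operator $S'$, and
\[
S'H=H_0S',\qquad S'L=B_0S' .
\]
Taking adjoints, we see that $\pm S'^*$ is a monic right factor of $p(B_0^*)$. It
conjugates $H_0^*$ into $H^*$ and $B_0^*$ into $L^*$. Lemma \ref{factor} gives the
first claim.

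Next let $\varphi\in F$ be an eigenfunction of $B$. Then $g=S'(\varphi)$ satisfies
$g_y=B_0g$. It has no fixed pole, by \eqref{ords}. It has no movable pole either:
a pole of order $j$ would give poles of orders $j+1$ and $j+k$ on the two sides.
So $g\in R$. Therefore some $p_1(\pa_y)$ kills $g$, and then so does $p_1(B_0)$.

Given a DB transformation $T$ by $\varphi_1,\dots,\varphi_l$, choose one $p_1$ for
all of them. Then $p_1(B_0)S'$ kills $\ker T$, so it equals $T'T$ for a
differential operator $T'$. Thus $(p_1p)(B_0)=T'\,(TS)$, and Lemma \ref{factor}
applies to $TS$.
\end{proof}

Part 1) now follows by induction on the rank, for all solutions over $F$ that
satisfy (a) and have decaying $L_-$. If $M=0$, then $B_y=0$ and $L=L(B,0)$ on any
disc where $B$ is holomorphic. If $M\geq1$, the Proposition leads in finitely many
steps to a solution of lower rank with the same two properties. By induction that
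solution is some $L(B_0,V)$. Each step is undone by a DB transformation over $F$
or by an adjoint one. By Lemma \ref{closed}, $L$ belongs to the class as well. The
statement about $K=1$ is contained in Lemma \ref{fixed}.

\medskip\noindent
3) \underline{The reduced background.} Let $V_{\rm inv}$ be the largest
$B_0$-invariant subspace of $V$, and let $G$ be the monic static operator with
this kernel. Since $GB_0$ kills $V_{\rm inv}$, the operator $B_1=GB_0G^{-1}$ is
differential, and $L(B_0,V)=L(B_1,GV)$. As $GV\cong V/V_{\rm inv}$ contains no
eigenvector, the new pair is reduced. Uniqueness rests on the next lemma.

\begin{lemma}\label{unique}
Let $(B_2,V_2)$ be reduced, with operator $S_2$, and let $L=L(B_2,V_2)$. If a monic
differential operator $S_1$ over $F$ satisfies $L_-=-(\pa_yS_1)S_1^{-1}$, then
$S_1=S_2G$ for a static differential operator $G$.
\end{lemma}

\begin{proof}
By \eqref{Sy}, $G=S_2^{-1}S_1$ is static. Evaluating at one time, we can write
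$G=G_1G_2^{-1}$ with static monic differential operators that have no common right
factor. Then $S_1G_2=S_2G_1$. So $G_1$ maps $\ker G_2$ injectively into
$\ker S_2(y)=e^{yB_2}V_2$ for every $y$. The intersection of these spaces is an
invariant subspace of $V_2$, and hence zero. Therefore $G_2=1$.
\end{proof}

If two reduced pairs give the same $L$, both $G$ and $G^{-1}$ are monic
differential operators. So $G=1$ and the pairs coincide. This proves part 3).

\medskip\noindent
4) \underline{The limit in the past.} On the ring $\{\deg_+a\le0\}$, the map
$a\mapsto a_0(x)$ of Section 3 is a homomorphism that commutes with $\pa_x$ and
kills $y$-derivatives. It sends $B$ to $B_\infty$, by the estimates of that
section. Let $S_\infty$ and $S'_\infty$ be the images of $S$ and
$S'=p(B_0)S^{-1}$. From $S_y+SB_0=BS$ we get $S_\infty B_0=B_\infty S_\infty$.
Together with $S'_\infty S_\infty=p(B_0)$ this gives
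\[
B_0S'_\infty=S'_\infty B_\infty,\qquad
(S_\infty S')(SS'_\infty)=p(B_\infty)^2 .
\]
So $SS'_\infty$ conjugates $B_\infty$ into $L$ and $\pa_y-B_\infty$ into $H$, and
it is a right factor of a polynomial in $B_\infty$. Lemma \ref{factor} gives part
4) and completes the proof of the Theorem. \hfill$\Box$

\medskip
For a reduced pair the Wronskian has a normal form, namely the Kronecker form of
$B_0$ restricted to $V$. Let $V^j$ consist of the $v$ with
$v,B_0v,\dots,B_0^jv\in V$. These spaces decrease to zero, $\dim V^0/V^1=M$, and
$B_0$ embeds $V^{j+1}/V^{j+2}$ in $V^j/V^{j+1}$. Choosing bases from the last
quotient upwards, we get a basis of $V$ made of $M$ chains $B_0^jw_i$ with
$0\le j<n_i$. With $g_i=e^{yB_0}w_i$ this gives
\begin{equation}\label{kry}
W=\Wr\bigl(g_1,B_0g_1,\dots,B_0^{n_1-1}g_1,\;\dots,\;
g_M,B_0g_M,\dots,B_0^{n_M-1}g_M\bigr).
\end{equation}
This is the conventional DB Wronskian, with the vacuum $\pa^k$ replaced by $B_0$.

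The remaining times can now be restored, as formal parameters. For $j$ not
divisible by $k$, let $B_0$ evolve by the Gelfand--Dickey flows, with tau-function
$\tau_0$, and let $\pa_{t_j}v_a=(B_0^{j/k})_+v_a$. These flows preserve all linear
relations among the $B_0^lv_a$. Put
\begin{equation}\label{tau}
f_a=\exp\Bigl(\sum_{l\ge1}t_{lk}B_0^l\Bigr)v_a,\qquad
\tau=\tau_0\,\Wr(f_1,\dots,f_n).
\end{equation}
The $f_a$ are eigenfunctions for every flow. By the standard DB formula
\cite{ANP}, $\tau$ is a KP tau-function. Equation \eqref{PhiPsi} remains valid, so
$\tau$ solves the whole cKP hierarchy. The factor $\tau_0$ is the KdV part, and it
is independent of all $t_{lk}$. The Wronskian is the KP part.

\section{The $sl(3)$ Example: The Yajima--Oikawa Equations}

For $K=M=1$ write $t=y$. In the variables of \cite{AFGZ} the flow is
\begin{equation}\label{YO}
\begin{gathered}
q_t=q_{xx}+u'q,\qquad -r_t=r_{xx}+ur,\qquad U_t=-(qr)_x,\\
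u'=-U_x-U^2-qr,\qquad u=U_x-U^2-qr .
\end{gathered}
\end{equation}
Put $A=\pa-U$ and $C=\pa+U-q\pa^{-1}r$. Then
\[
L'=CA=\pa^2+u'+q\,\pa^{-1}(r_x+Ur),\qquad
L=AC=\pa^2+u-(q_x-Uq)\,\pa^{-1}r .
\]
A direct computation from \eqref{YO} gives $u'_t=2\,(q(r_x+Ur))_x$ and
$A(\pa_t-L'_+)=(\pa_t-L_+)A$. Hence $L'$ and $L$ both solve \eqref{flow}.

\medskip\noindent
1) \underline{The general solution.} Let $q,r,U\in F$ with $qr\neq0$. Suppose that
$q(r_x+Ur)$ and $r(q_x-Uq)$ tend to zero at one end of a line and are bounded at
the other. The Theorem applies to both operators. Write $L'=L(B_0,V)$ with
operator $S$, and write $L=L(B_2,V_2)$ with a reduced pair.

The operator $S_1=AS$ conjugates $H_0$ into $\pa_t-L_+$ and $B_0$ into $L$. By
Lemma \ref{unique}, $S_1=S_2G$ with $G$ static, and then $GB_0=B_2G$. The kernel of
$G$ is $B_0$-invariant, so $G$ is a right factor of some $p_1(B_0)$. Also $S_2$ is
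a right factor of some $p_2(B_2)$. Since $Gp_2(B_0)=p_2(B_2)G$, the operator $S_1$
is a right factor of $(p_1p_2)(B_0)$. By Lemma \ref{factor} it is built on a space
$V'\supset V$ with $\dim V'=\dim V+1$.

Now $C=SB_0S_1^{-1}$. By \eqref{inv}, $C_-=\sum_aS(B_0f_a)\,\pa^{-1}f_a^*$, where
the $f_a=e^{tB_0}v_a$ come from a basis of $V'$. As $C_-=-q\pa^{-1}r$, we get
\begin{equation}\label{flag}
\dim\,(V+B_0V')/V=1 .
\end{equation}
Choose the basis of $V'$ so that $B_0v_a\in V$ for $a\ge2$. Up to a rescaling
$(q,r)\to(cq,r/c)$ with constant $c$,
\begin{equation}\label{qrU}
q=-S(\pa_tf_1),\qquad r=f_1^*,\qquad U=\pa_x\ln(W_{V'}/W_V).
\end{equation}

Conversely, take any $B_0=\pa^2+u_0(x)$ and any flag $V\subset V'$ of codimension
one that obeys \eqref{flag}. Define $A=S_1S^{-1}$ and $C=SB_0S_1^{-1}$, so that
$CA=L(B_0,V)$ and $AC=L(B_0,V')$. Then $q$ and $r$ in \eqref{qrU} satisfy the two
linear equations in \eqref{YO}. The function $\chi=W_{V'}/W_V$ is an eigenfunction
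of $\pa^2+u'$, so $\chi_t/\chi=U_x+U^2+u'=-qr$. This gives the third equation. The
decay follows from part 2) of the Theorem. Thus \eqref{qrU} lists exactly the
solutions under consideration.

\medskip\noindent
2) \underline{A solution with a functional parameter.} Take $V=0$ and
$f=e^{\lambda_1t}w_1+e^{\lambda_2t}w_2$, where $w_i''+u_0w_i=\lambda_iw_i$ and
$u_0(x)$ is arbitrary. Then
\[
q=-f_t,\qquad r=1/f,\qquad U=f_x/f .
\]
For $u_0=-x$ one can take the Airy functions $w_i={\rm Ai}(x+\lambda_i)$.

\medskip\noindent
3) \underline{The mixed three-soliton.} Let $\xi(z)=zx+z^2t+z^3t_3$ and
\[
f_1=e^{\xi(z_1)}+a\,e^{\xi(-z_1)},\qquad f_2=e^{\xi(-z_3)}+b\,e^{\xi(z_2)},
\]
with $ab\ne0$ and with the $z_j^2$ non-zero and distinct. Dividing $\Wr(f_1,f_2)$
by its first term gives
\begin{equation}\label{three}
1+E_1+E_2+\frac{(z_1+z_2)(z_1+z_3)}{(z_1-z_2)(z_1-z_3)}\,E_1E_2 ,
\end{equation}
where
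\[
E_1=a\,\frac{z_3-z_1}{z_1+z_3}\,e^{\xi(-z_1)-\xi(z_1)},\qquad
E_2=b\,\frac{z_1-z_2}{z_1+z_3}\,e^{\xi(z_2)-\xi(-z_3)} .
\]
For suitable $a$ and $b$, \eqref{three} is each of the two three-soliton
tau-functions of \cite{AFGZ}. They are therefore Wronskians on $B_0=\pa^2$. The
pair is not reduced, since $f_1$ is an eigenvector. The reduced background is the
KdV soliton $\pa^2+2(\ln f_1)_{xx}$.

This explains the difficulty met in \cite{AFGZ}. A conventional Wronskian with
$M=1$ is built on the span of a single chain $w,\pa^2w,\dots,\pa^{2n-2}w$ in $E$.
If this span contains an eigenvector, then a polynomial of degree $n$ in $\pa^2$
kills $w$. In that case the span is invariant and the solution is static.
Otherwise the reduced background is $\pa^2$ itself. By part 3) of the Theorem,
\eqref{three} is of neither kind. On the other hand, \eqref{kry} shows that every
solution with reduced background $\pa^k$ is a conventional Wronskian, for all $K$
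and $M$. This is a precise form of what \cite{AFGZ} expected for the solutions of
pure KP type.

\section{Conclusions}

Under conditions (a) and (b), we have classified the solutions of the flow
$t_{K+1}$ that are rational in this time and in its exponentials. They correspond
one-to-one to the reduced pairs $(B_0,V)$. Each extends to the whole hierarchy,
and its tau-function \eqref{tau} is a KdV part times a KP part. The mixed solitons
of \cite{AFGZ} are the case in which the KdV part is itself a soliton.

None of the hypotheses can be dropped. For $K=0$ the flow is a translation, and
any $\Phi(x+y)$, $\Psi(x+y)$ solve it. For $K=2$,
\[
B=\pa^3-\frac{2x}{3y}\,\pa,\qquad \Phi=1,\qquad \Psi=\frac{x^2}{9y^2}
\]
solves \eqref{flow}, because here $[B,L_-]_+=3\Psi_x\pa$. This solution satisfies
(b) but not (a). The plane wave $B=\pa^2$, $\Phi=\Psi=1$ satisfies (a) but not
(b). By part 2) of the Theorem, neither of the last two is of the form
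$L(B_0,V)$.

Dark solitons and breathers on a non-zero background are not covered. There the
right-hand side of \eqref{conc} can vanish, and the chain need not end. We have
also not discussed which pairs $(B_0,V)$ give real non-singular solutions.

\begin{thebibliography}{99}
\bibitem{AFGZ} H. Aratyn, L.A. Ferreira, J.F. Gomes and A.H. Zimerman,
Solitons from dressing in an algebraic approach to the constrained KP hierarchy,
solv-int/9709004.
\bibitem{AFGZ2} H. Aratyn, L.A. Ferreira, J.F. Gomes and A.H. Zimerman,
Vertex operators and solitons of constrained KP hierarchies, solv-int/9711011.
\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva,
{\sl Int. J. Mod. Phys.} {\bf A12} (1997) 1265, hep-th/9607234.
\bibitem{OS} W. Oevel and W. Strampp, {\sl J. Math. Phys.} {\bf 37} (1996) 6213.
\bibitem{WL} R. Willox and I. Loris, {\sl J. Math. Phys.} {\bf 40} (1999) 6501.
\bibitem{recent} J. Zhang, J. Cheng and W. Guan, arXiv:2605.25064;
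X. Fan, J. Cheng and J. Wang, arXiv:2607.25596.
\bibitem{Kas} A. Kasman, {\sl Acta Appl. Math.} {\bf 49} (1997) 179.
\bibitem{BHY} B. Bakalov, E. Horozov and M. Yakimov,
{\sl Serdica Math. J.} {\bf 22} (1996) 571.
\bibitem{HL} G.F. Helminck and J.W. van de Leur, solv-int/9706004 and
solv-int/9806009.
\bibitem{Kr} I.M. Krichever, {\sl Funct. Anal. Appl.} {\bf 12} (1978) 59.
\bibitem{Wi} G. Wilson, {\sl Invent. Math.} {\bf 133} (1998) 1.
\bibitem{AKV} A. Akhmetshin, I. Krichever and Yu. Volvovski, hep-th/0203192.
\bibitem{Wo} J.G. Wolfson, {\sl J. Diff. Geom.} {\bf 27} (1988) 161.
\bibitem{NV} S.P. Novikov and A.P. Veselov,
{\sl Amer. Math. Soc. Transl. Ser. 2} {\bf 179} (1997) 109.
\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum,
{\sl Commun. Math. Phys.} {\bf 103} (1986) 177.
\bibitem{Kr2} I.M. Krichever, {\sl Physica} {\bf D87} (1995) 14.
\end{thebibliography}

\end{document}
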